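\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title[Non-free rational curves and Eckardt points]{Non-free rational curves on smooth hypersurfaces and Eckardt points}
\author{Claude}
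\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest possible dimension of the locus of rational curves of large degree that fail to be $\rho$-free on a smooth hypersurface of degree $d$ in $\PP^{n-1}$, in characteristic zero and for all $n\geq 2d+3$. The maximum is attained exactly when the hypersurface has an Eckardt point. In particular, we obtain the sharp bound for the dimension of the singular locus of the moduli space of such curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout this paper $K$ is an algebraically closed field of characteristic zero and $X\subset\PP^{n-1}$ is an arbitrary smooth hypersurface of degree $d\geq 3$ over $K$. The moduli space $\mathcal M_{0,0}(X,e)$ of rational curves of degree $e\geq 1$ on $X$ has expected dimension $(n-d)e+n-5$. Our aim is to find out how many of these curves can fail to be free.

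\begin{defi}
Let $\rho\in\mathbb Z$. A map $g:\PP^1\to X$ is $\rho$-free if every line bundle summand of $g^*\cT_X$ has degree at least $\rho$. We write $Z_\rho\subset\mathcal M_{0,0}(X,e)$ for the closed set of maps that are not $\rho$-free.
\end{defi}

Thus $Z_0$ and $Z_1$ consist of the curves that are not free and not very free, respectively. We always assume that $-1\leq\rho<e$, and we put
\[
m=1+\left\lfloor\frac{e-\rho}{d-1}\right\rfloor .
\]
Using the circle method, and building on work of Browning and Vishe \cite{BV}, Browning and Sawin \cite[Thm.~1.5]{BS} proved that $Z_\rho$ has codimension at least
\begin{equation}\label{eq:BS}
\left(\frac{n}{2^{d-2}}-6(d-1)\right)\left(m-\left\lfloor\frac{\rho+1}{2}\right\rfloor\right)-2(d-1)\left\lfloor\frac{\rho+1}{2}\right\rfloor,
\end{equation}
provided that $n>3(d-1)2^{d-1}$ and $e\geq(\rho+1)(2+\frac1{d-2})$. Our main result replaces \eqref{eq:BS} by the best possible bound. Recall that $p\in X$ is an Eckardt point if some hyperplane section of $X$ is a cone with vertex $p$. The Fermat hypersurface has such points.

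\begin{theorem}\label{t:main}
Let $d\geq3$, let $n\geq 2d+3$ and let $\rho\geq-1$. Assume that
\begin{equation}\label{eq:range}
e\geq 80d^3(\rho+2)\qquad\text{or}\qquad e-\rho\geq 5d+\frac{10d^2e}{n}.
\end{equation}
Then
\begin{equation}\label{eq:main}
\dim Z_\rho\leq (n-d)e+n-5-(e+1)-(n-d-3)m,
\end{equation}
with equality if and only if $X$ has an Eckardt point.
\end{theorem}

The theorem is false for $n=2d+2$, as we shall see in Lemma \ref{lem:ex2}. Some condition like \eqref{eq:range} is also needed, since no curve is $\rho$-free when $e-\rho<(d-2)e/(n-2)$. Browning and Sawin \cite[\S2]{BS} ask whether $\dim Z_1$ can grow linearly in $ne$. The case of equality shows that it can: its maximum is asymptotic to $\frac{d-2}{d-1}ne$ as $n,e\to\infty$.

The case $\rho=-1$ controls the singularities of the moduli space, and sharpens \cite[Thm.~1.2]{BS}.

\begin{theorem}\label{t:sing}
Let $d\geq 3$, let $n\geq 2d+3$ and let $e\geq 80d^3$. Then the singular locus of $\mathcal M_{0,0}(X,e)$ has codimension at least
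\[
e+1+(n-d-3)\left(1+\left\lfloor\frac{e+1}{d-1}\right\rfloor\right),
\]
with equality if and only if $X$ has an Eckardt point.
\end{theorem}

For $\rho\leq 0$ we can dispense with \eqref{eq:range} at very little cost.

\begin{theorem}\label{t:alle}
Let $d\geq 3$, let $n\geq 2d+3$, let $e\geq 1$ and let $\rho\in\{-1,0\}$. Then $Z_\rho$ has codimension at least $2(e+1)+(n-2d-2)m$. In particular, the locus of non-free curves has codimension at least
\[
\frac{(n-4)(e+1)}{d-1},
\]
and equality holds for the Fermat hypersurface whenever $d-1$ divides $e+1$.
\end{theorem}

Finally, there is a slightly weaker bound that holds for all $e$ and $\rho$.

\begin{theorem}\label{t:allrho}
Let $d\geq 3$, let $n\geq 2d$, let $e\geq 1$ and let $-1\leq\rho<e$. Then the codimension of $Z_\rho$ is greater than
\[
\min\big\{(n-2d)m,\ (n-2d)(e-\rho)-(d-1)\rho\big\}.
\]
\end{theorem}

Under the hypotheses of \eqref{eq:BS} this minimum is at least $(n-3d+1)m$, so that we improve \eqref{eq:BS} for every admissible $n,d,e,\rho$ in characteristic zero.

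Two things are left open. First, Theorem \ref{t:alle} falls short of \eqref{eq:main} by $(d-1)m-e-1\leq d-1$, and we have not been able to remove this loss for small $e$, even for lines. Second, \eqref{eq:BS} also holds in characteristic greater than $d$, whereas our proofs rely on generic smoothness and Wronskians.

There are several related results. Non-free lines are studied in \cite{BR,BMR}, and Lehmann, Riedl and Tanimoto \cite{LRT} describe large families of non-free curves on any Fano variety in terms of Fujita invariants. Glas and Hase-Liu \cite{GHL} use the circle method to show that such moduli spaces have terminal singularities when $n$ is exponentially large in $d$. Closest to our work is a recent estimate of Hase-Liu \cite{HL1} for the singular loci that occur in the function field circle method. Although this is not stated there, summing his estimate over all functionals gives the lower bound $n(m-2)-2de-1$ for the codimension of $Z_{-1}$. This is non-trivial for large $e$ once $n>2d(d-1)$.

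\medskip

Our proofs are geometric. Let $f$ be the form defining $X$. In \S\ref{s:bundles} we show that a curve $g\in Z_\rho$ gives rise to a decomposition $\nabla f(g)=Au+Bv$, in which $A,B$ are binary forms and $u,v$ are vectors of forms of unusually small degree. For fixed $A,B$ the solutions $g$ form a singular locus of the kind studied by Sawin \cite{Sawin} and Hase-Liu \cite{HL1,HL2}. In \S\ref{s:chains} we bound families of curves by degenerating them to chains of lines. We use strictly convex weights, as Hase-Liu does in \cite{HL1}, and we count the chains by adapting Yu's proof \cite{Yu} of the Debarre--de Jong conjecture. This leads to \eqref{eq:main} for those curves for which $u$ has very small degree. In \S\ref{s:loci} we balance the number of moduli of $(A,B)$ against the size of the associated locus. We find that $u$ must have very small degree on any component of $Z_\rho$ whose dimension reaches the right hand side of \eqref{eq:main}.

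\subsection*{Notation}
We put
\[
\delta=d-1,\qquad k=e-\rho+1,\qquad \rho^+=\max(\rho,0).
\]
Then $2\leq k\leq e+2$ and $m=\lceil k/\delta\rceil\leq k-1$. Let $V=K^n$ and let $\Phi=\nabla f:V\to V^\vee$. Since $X$ is smooth, $\Phi$ is a finite map, homogeneous of degree $\delta$, with $\Phi^{-1}(0)=\{0\}$. We write $\hat Y\subset V$ for the affine cone over a closed set $Y\subset X$. We shall use the standard facts that a linear subspace of $\hat X$ has dimension at most $n/2$, and that hyperplane sections of $X$ are irreducible when $n\geq 5$.

Let $P_a=H^0(\PP^1,\OO(a))$ be the space of polynomials in $t$ of degree at most $a$, and put $V_a=V\otimes P_a$ and $V_a^\vee=V^\vee\otimes P_a$. Zeros are counted on $\PP^1$, with multiplicity, and a vector of polynomials is \emph{primitive} if it has no zeros. For a closed set $\cY\subset X\times\PP^1$ with fibres $Y_t$ we put
\[
M_e(\cY)=\{g\in V_e: g(t)\in\hat Y_t\text{ for all }t\in\PP^1\},
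\]
and we write $M_e(Y)$ if $\cY=Y\times\PP^1$. The primitive elements $g\in M_e(X)$ represent the maps $\PP^1\to X$ of degree $e$. As in \cite[\S3]{BS}, the Euler sequence gives $g^*\cT_X=\cT_g/\OO g$, where
\[
\cT_g=\ker\big(\Phi(g):V\otimes\OO(e)\to\OO(de)\big).
\]
Let $\hat Z_\rho$ be the set of primitive $g\in M_e(X)$ that are not $\rho$-free. Then $\dim\hat Z_\rho=\dim Z_\rho+4$, and \eqref{eq:main} says that $\dim \hat Z_\rho\leq\Delta$, where
\begin{equation}\label{eq:Delta}
\Delta=2m+(n-d-1)(e-m)+n-2.
\end{equation}

\section{Examples}

The extremal curves lie in a conical hyperplane section and pass through its vertex $m$ times. For $e=1$ they are the classical lines through an Eckardt point.

\begin{lemma}\label{lem:ex1}
Assume that $n\geq 2d+3$ and $m\leq e$. If $X$ has an Eckardt point, then $\dim\hat Z_\rho\geq\Delta$.
\end{lemma}

\begin{proof}
In suitable coordinates $(x,y,z)\in K\times K\times K^{n-2}$ we have $f=F(z)+yR(x,y,z)$. On the hyperplane $y=0$ we have $\Phi=(0,R,\nabla F)$, and so $R(1,0,0)\neq0$. The form $F$ is non-singular, since if $\nabla F(z)=0$ with $z\neq 0$, then $\Phi$ would vanish at $(x,0,z)$ for a root $x$ of $R(x,0,z)$.

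The hypersurface $F=0$ in $\PP^{n-3}$ contains a line. Hence the set of primitive $v\in P_{e-m}^{n-2}$ with $F(v)=0$ is non-empty, and it has dimension at least $(n-d-2)(e-m)+n-3$. Take such a $v$, take $x\in P_e$ and $b\in P_m$ without a common zero, and put $g=(x,0,bv)$. These $g$ are primitive elements of $M_e(X)$, and they form a family of dimension at least
\[
(e+1)+m+(n-d-2)(e-m)+n-3=\Delta.
\]
A local section $h=(h_x,h_y,h_z)$ of $\cT_g$ satisfies $R(g)h_y=-b^\delta\,\nabla F(v)\cdot h_z$, and $R(g)$ does not vanish at the zeros of $b$. Thus $h\mapsto h_y/b^\delta$ is a non-zero map $\cT_g\to\OO(e-\delta m)$. It kills $g$, and $e-\delta m<\rho$, so that $g$ is not $\rho$-free.
\end{proof}

In fewer variables, linear spaces of the kind used in \cite[Lemma 2.2]{BS} give larger families.

\begin{lemma}\label{lem:ex2}
Let $n=2d+2$, let $\rho\geq 2$ and let $e\geq d\rho$. Then $\dim\hat Z_\rho>\Delta$ for the Fermat hypersurface.
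\end{lemma}

\begin{proof}
Write $f=\sum_{i=1}^{d+1}(x_i^d-y_i^d)$ and take $g=(x,x)$, for primitive $x\in P_e^{d+1}$. Then $g^*\cT_X$ surjects onto the kernel of $(x_i^\delta):\OO(e)^{d+1}\to\OO(de)$. Hence $g\in\hat Z_\rho$ if the induced map $P_{e-1-\rho}^{d+1}\to P_{de-1-\rho}$ is not surjective. This happens for $x=(1,t^e,0,\dots,0)$, and it is a determinantal condition of codimension at most $e-d\rho+1$. Therefore $\dim\hat Z_\rho\geq d(e+1+\rho)$. On the other hand, $\Delta=d(e+2)+e-\delta m\leq d(e+2)+\rho-1$, which is smaller.
\end{proof}

\section{Vector bundles on $\PP^1$}\label{s:bundles}

We begin by translating the failure of freeness into an identity between polynomials.

\begin{lemma}\label{lem:AB}
Let $g\in\hat Z_\rho$. There exist integers $0\leq\mu_1\leq\mu_2$ with $\mu_1+\mu_2=\delta e-k$, vectors $u\in V^\vee_{\mu_1}$ and $v\in V^\vee_{\mu_2}$, and $A\in P_{\delta e-\mu_1}$, $B\in P_{\delta e-\mu_2}$ without a common zero, such that
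\begin{equation}\label{eq:AB}
\Phi(g)=Au+Bv,
\end{equation}
with $u\wedge v\neq0$ and $u\cdot g=v\cdot g=0$. Moreover, $u\cdot h=v\cdot h=0$ for every $h\in H^0(\cT_g)$ whose image in $H^0(g^*\cT_X)$ vanishes at $\rho^+$ distinct points.
\end{lemma}

\begin{proof}
There is a non-zero map $\xi:g^*\cT_X\to\OO(\rho-1)$. It induces an injection of $\OO(k)$ into $\cT_g^\vee(e)$, which is the cokernel of $\Phi(g):\OO(-\delta e)\to V^\vee\otimes\OO$. The inverse image of $\OO(k)$ in $V^\vee\otimes\OO$ has rank $2$ and degree $k-\delta e$, and so it is isomorphic to $\OO(-\mu_1)\oplus\OO(-\mu_2)$. Let $u,v$ be the inclusions of the two summands. Then \eqref{eq:AB} holds, and $A,B$ have no common zero because $\Phi(g)$ is primitive. Finally, $u$ and $v$ annihilate every section of $\cT_g$ that is killed by $\xi$. This applies to $g$, and it applies to $h$ since $H^0(\OO(\rho-1-\rho^+))=0$.
\end{proof}

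In particular $m\leq e$ if $\hat Z_\rho$ is non-empty. We write
\[
r=\delta e-\mu_2=k+\mu_1
\]
for the number of zeros of $B$.

\begin{defi}
For $a\geq 0$, let $Z(a)$ be the set of primitive $g\in M_e(X)$ for which there is a primitive $u\in V_a^\vee$ such that $u\cdot g=0$ and $\Phi(g)\wedge u$ vanishes on a divisor of degree $k+a$.
\end{defi}

On removing the zeros of $u$ in \eqref{eq:AB}, we see that
\begin{equation}\label{eq:inZa}
g\in Z(a)\quad\text{for some }a\leq\mu_1.
\end{equation}

Put $N=\delta e+k-2$. The ring of binary forms modulo $(A,B)$ is a Gorenstein ring with socle in degree $N$. Hence there is a non-zero functional $\alpha\in P_N^*$, unique up to scaling, that vanishes on the ideal $(A,B)$. Moreover, by duality, the closed cone
\[
\cS_\alpha=\{g\in V_e:\alpha(\Phi(g)\cdot h)=0\text{ for all }h\in V_{k-2}\}
\]
is the set of all $g\in V_e$ that satisfy \eqref{eq:AB} for some $u\in V_{\mu_1}^\vee$ and $v\in V_{\mu_2}^\vee$. Since $\mu_1<r$, the vectors $u,v$ are unique and depend linearly on $\Phi(g)$. Elements of $\cS_\alpha$ need not be primitive or satisfy $f(g)=0$, and they may have $u\wedge v=0$.

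Now let $Z'\subset\hat Z_\rho$ be an irreducible locally closed set that is stable under scaling. Choose an irreducible family of the data in Lemma \ref{lem:AB} that dominates $Z'$, and on which $\mu_1$ is constant. Let $\cA\subset P_N^*$ be the closure of the cone formed by the resulting functionals, and let $s=\dim\cA$. We call $\mu_1,r,\cA,s$ the \emph{invariants} of $Z'$. For general $\alpha\in\cA$ we have
\begin{equation}\label{eq:fibre}
\dim Z'\leq s-1+\dim(\overline{Z'}\cap\cS_\alpha).
\end{equation}

The next result confines our curves to proper subvarieties of $X$. Let $Z$ be an irreducible component of $\hat Z_\rho$, and fix $\rho^+$ distinct points of $\PP^1$. By a \emph{slice} of $Z$ we mean an irreducible component $Z'$ of a general fibre of the evaluation map $Z\to X^{\rho^+}$. The union of the slices is dense in $Z$, each slice is stable under scaling, and
\begin{equation}\label{eq:slice}
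\dim Z'\geq\dim Z-n\rho^+.
\end{equation}

\begin{lemma}\label{lem:slice}
Let $n\geq 5$, let $Z'$ be a slice and let $\cY\subset X\times\PP^1$ be the closure of the union of the graphs of its members. Then one of the following holds.
\begin{enumerate}
\item For general $\tau\in\PP^1$, the fibre $Y_\tau$ contains no hyperplane section of $X$.
\item There is a primitive $w\in V_a^\vee$, for some $a\geq0$, such that $Y_\tau$ is the section of $X$ by the hyperplane $w(\tau)$ for general $\tau$, and such that $\Phi(g)\wedge w$ vanishes on a divisor of degree $k+a$ for general $g\in Z'$. In particular, a general element of $Z'$ lies in $Z(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in Z'$ and $\tau\in\PP^1$ be general. Then $\hat Y_\tau$ is the closure of the image of $Z'$ under evaluation at $\tau$, and so it is irreducible. By generic smoothness, its tangent space at $g(\tau)$ consists of the values $h(\tau)$ of the tangent vectors $h$ to $Z'$ at $g$. By Lemma \ref{lem:AB} this space is annihilated by the independent covectors $u(\tau)$ and $v(\tau)$. Hence $Y_\tau\neq X$.

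If (1) fails, then $Y_\tau$ is a hyperplane section for general $\tau$, and its linear span defines a primitive $w\in V^\vee_a$. The annihilator of the tangent space now has dimension $2$ and contains $w(\tau)$. Thus $\Phi(g)\wedge w$, which has degree $\delta e+a$, is proportional over $K(t)$ to $u\wedge v$, which has degree $\delta e-k$. This gives (2).
\end{proof}

\section{Degeneration: chains of lines}\label{s:chains}

For a closed set $Y\subset X$ and $b\geq 0$, let
\[
\Ch_b(Y)=\{(x_0,\dots,x_b)\in\hat Y^{b+1}: Kx_{i-1}+Kx_i\subset\hat Y\text{ for }1\leq i\leq b\}.
\]
The vectors $x_i$ are allowed to be zero or proportional.

\begin{lemma}\label{lem:degen}
Let $W\subset M_e(\cY)$ be a closed cone, let $\tau\in\PP^1$ and let $0\leq b\leq e$. Assume that no non-zero element of $W$ vanishes to order greater than $b$ at $\tau$. Then $\Ch_b(Y_\tau)$ contains a closed set $W_0$ with $\dim W_0=\dim W$. If $g(\tau)$ lies in a closed cone $L\subset V$ for all $g\in W$, then $x_0\in L$ on $W_0$.
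\end{lemma}

\begin{proof}
We may assume that $\tau=0$. Write $g=\sum g_lt^l$. By hypothesis, the projection $g\mapsto(g_0,\dots,g_b)$ is finite on $W$. Put $w_l=(b-l)^2$, and let $W_0$ be the flat limit as $\ve\to 0$ of the image of $W$ under
\[
g\mapsto(\ve^{-w_0}g_0,\dots,\ve^{-w_b}g_b).
\]
Then $\dim W_0=\dim W$, and the last assertion is clear.

Let $(x_0,\dots,x_b)\in W_0$. There is a point $g$ of $W$ over the field of Puiseux series in $\ve$ such that $g_l=\ve^{w_l}(x_l+o(1))$ for $l\leq b$. By finiteness, $g_l=O(1)$ for $l>b$. Let $1\leq i\leq b$, let $z\in K^*$ and put $\theta=w_{i-1}-w_i>0$. By strict convexity, $w_l+l\theta$ attains its minimum on $0\leq l\leq b$ exactly at $l=i-1$ and $l=i$. This minimum is at most $b\theta$, so that the terms with $l>b$ are negligible too. Therefore
\[
g(\ve^\theta z)=\ve^{w_i+i\theta}z^{i-1}(x_{i-1}+zx_i+o(1)).
\]
Since $\cY$ is closed and $\ve^\theta z\to0$, we obtain $x_{i-1}+zx_i\in\hat Y_0$. Also $x_0\in\hat Y_0$, whence $W_0\subset\Ch_b(Y_0)$.
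\end{proof}

\subsection{Families of lines}

The inequality $\eta\geq\delta$ in the next proof, and the argument for it, are due to Yu \cite{Yu}, who builds on work of Landsberg and Tommasi \cite{LT}. We reproduce the argument because we need to study the case of equality.

\begin{lemma}\label{lem:lines}
Let $\Gamma\subset\Ch_1(X)$ be closed, irreducible and stable under scaling $x_0$ and $x_1$ independently. Assume that $\dim\Gamma>n$. Let $a_0,a_1$ be the dimensions of its two projections, and let $Y\subset X$ be the variety swept out by the corresponding lines.
\begin{enumerate}
\item We have $\dim\Gamma\leq a_0+a_1-\delta$.
\item If $n\geq 2d+3$, $Y\neq X$ and $\dim\Gamma\geq2(n-2)-\delta$, then $Y$ is a hyperplane section of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linearly dependent pairs in $\Ch_1(X)$ form a set of dimension $n$, so that a general point of $\Gamma$ does give a line $g=x_0+tx_1$. Put $y=\dim\hat Y$ and $\kappa=n-y$. Let $\eta$ be the degree of the Gauss map of $Y$ on this line, with respect to the Pl\"ucker embedding. The tangent spaces of $\hat Y$ along $g$ then define a subbundle $\mathcal F\subset V\otimes\OO(1)$ of rank $y$ and degree $y-\eta$.

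For $t\neq0,\infty$, evaluation at $t$ maps $\Gamma$ dominantly to $\hat Y$. Hence the tangent vectors to $\Gamma$ at $g$ generate a subsheaf $\mathcal F'\subset\mathcal F$ of full rank. The quotient has length at least $y-a_0$ at $t=0$ and at least $y-a_1$ at $t=\infty$. As $\mathcal F'$ is globally generated, we get
\begin{equation}\label{eq:eta}
\dim\Gamma\leq h^0(\mathcal F')=y+\deg\mathcal F'\leq a_0+a_1-\eta.
\end{equation}
Thus (1) will follow if $\eta\geq\delta$. In proving this and (2) we may replace $\Gamma$ by the closure of $\GL_2\cdot\Gamma$, which has the same lines.

Let $q\in Y$ be general, and take a resolution of any component of the family of our lines through $q$. Over it lies a $\PP^1$-bundle $\Sigma_0$, of dimension
\[
p=\dim\Gamma-y-1\geq\kappa,
\]
which maps birationally onto a cone in $Y$. Let $H$ be the pull-back of the hyperplane class. The Gauss map of $Y$ is given on $\Sigma_0$ by a linear system with no fixed component. It is defined and constant along the section lying over $q$, and it has degree $\eta$ on a general fibre, which avoids the base locus. Hence the class of this system is $\eta H$.

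Let $\Sigma\to\Sigma_0$ be a smooth projective model on which the Gauss map is a morphism, and let $\cN$ be the quotient of $V\otimes\OO_\Sigma$ by the bundle of tangent spaces of $\hat Y$. Then $\cN$ is globally generated of rank $\kappa$, and $\eta H-c_1(\cN)$ is effective. The classes $c_i(\cN)$ and $c_1(\cN)c_i(\cN)-c_{i+1}(\cN)$ are pulled back from Schubert classes, and so they have non-negative degree on effective cycles \cite[Ex.~12.1.7]{Fulton}. Putting $\gamma_i=c_i(\cN)H^{p-i}$, we deduce that $\gamma_0>0$ and
\[
0\leq\gamma_{i+1}\leq c_1(\cN)c_i(\cN)H^{p-i-1}\leq\eta\gamma_i\qquad(0\leq i<\kappa).
\]
The surjection $\Phi:V\otimes\OO_\Sigma\to\OO_\Sigma(\delta H)$ factors through $\cN$. Therefore $c_\kappa(\cN^\vee(\delta H))=0$, which gives
\begin{equation}\label{eq:chern}
\sum_{i=0}^\kappa(-1)^i\delta^{\kappa-i}\gamma_i=0.
\end{equation}
If $\eta<\delta$, then grouping the terms in consecutive pairs shows that the sum is positive. Hence $\eta\geq\delta$, and (1) is proved.

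Under the hypotheses of (2), it follows from \eqref{eq:eta} that $\kappa=2$, $\eta=\delta$ and $\dim\Gamma=2(n-2)-\delta$. Thus $p=n-d-2\geq 4$, and \eqref{eq:chern} forces $\gamma_2=0$. The zero locus of a general section of $\cN$ has no component inside the exceptional locus of the map from $\Sigma$ to the cone, and so it must be empty. We obtain an exact sequence
\[
0\to\OO_\Sigma\to\cN\to\det\cN\to0.
\]
On the smooth locus of $Y$ the Gauss map has fibres of dimension at most $1$, since $\Phi$ is finite and $\Phi(x)$ lies in the two-dimensional conormal space at $x$. Hence the globally generated bundle $\det\cN$ maps $\Sigma$ onto a variety of dimension at least $2$. By Mumford's vanishing theorem \cite[Thm.~2]{Mumford} this implies that $H^1(\Sigma,(\det\cN)^{-1})=0$, so that the sequence splits. The composite $V\otimes\OO_\Sigma\to\cN\to\OO_\Sigma$ is a hyperplane $u\in\PP(V^\vee)$ that is tangent to $Y$ along the whole cone.

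Since $\eta>0$, only one hyperplane is tangent to $Y$ along a general line of the family. Thus $u$ defines a rational map $\Gamma\dashrightarrow\PP(V^\vee)$, which depends only on the line and is constant on the components of a general fibre of the projection $\Gamma\to\hat Y$. In particular, the pairs $(x_0,u)$ form a variety of dimension $n-2$. Let $\nu$ be the dimension of the image in $\PP(V^\vee)$, and let $\Gamma_u$ be a component of the closure of a general fibre. Then $\dim\Gamma_u=2(n-2)-\delta-\nu$, and both projections of $\Gamma_u$ have dimension at most $n-2-\nu$. It follows that $\nu\leq\delta$, whence $\dim\Gamma_u\geq2n-2d-2>n$. Part (1) now gives $\dim\Gamma_u\leq 2(n-2-\nu)-\delta$. Hence $\nu=0$, and $Y$ lies in a hyperplane.
\end{proof}

\begin{prop}\label{p:chains}
Let $Y\subset X$ be closed of codimension at least $c$, and put $\sigma=\max(\lfloor n/2\rfloor,n-d-c)$. If $n\geq 2d+3$ and $Y$ contains no hyperplane section of $X$, we may instead put $\sigma=n-d-2$. Let $C\subset\Ch_b(Y)$ be closed, irreducible and stable under scaling each $x_i$, and let $a_i$ be the dimension of its image under $x_i$. Then $\dim C\leq\sigma b+\frac12(a_0+a_b)$. In particular,
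\[
\dim\Ch_b(Y)\leq\sigma b+\dim\hat Y.
\]
\end{prop}

\begin{proof}
Let $\Gamma_i$ be the closure of the image of $C$ under $(x_{i-1},x_i)$. Adding one vector at a time, we find that
\[
\dim C\leq a_0+\sum_{i=1}^b(\dim\Gamma_i-a_{i-1})=\frac{a_0+a_b}2+\sum_{i=1}^b\left(\dim\Gamma_i-\frac{a_{i-1}+a_i}{2}\right).
\]
We must show that each term of the last sum is at most $\sigma$. For ease of notation we treat $\Gamma=\Gamma_1$.

Suppose that $\dim\Gamma\leq n$. Since $\dim\Gamma\leq a_0+a_1$, the term is at most $n/2$. If it exceeds $\lfloor n/2\rfloor$, then $n$ is odd and $\Gamma=L_0\times L_1$, for cones $L_0,L_1$ whose dimensions add up to $n$. Now $\Phi(L_0)$ has dimension $a_0$ and annihilates $L_1$. Hence $L_1$ is a linear space, and similarly so is $L_0$. One of them has dimension greater than $n/2$, which is impossible.

Suppose that $\dim\Gamma>n$. By Lemma \ref{lem:lines}(1) the term is at most $\frac12(a_0+a_1)-\delta\leq n-d-c$. Finally, suppose that $n\geq 2d+3$, that $Y\neq X$, and that the term exceeds $n-d-2$. Then there are two possibilities. Either $a_0=a_1=n-2$ and $\dim\Gamma\geq2(n-2)-\delta$, or else $\{a_0,a_1\}=\{n-3,n-2\}$ and $\dim\Gamma\geq 2(n-2)-\delta-1$. In the second case $\Gamma$ is not stable under $\GL_2$. Thus Lemma \ref{lem:lines}(2) applies to the closure of $\GL_2\cdot\Gamma$ in both cases, and shows that $Y$ contains a hyperplane section.
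\end{proof}

Taking $b=e$ in Lemma \ref{lem:degen}, we obtain $\dim M_e(X)\leq(n-d)e+n-1$ for $n\geq 2d$. Since $M_e(X)$ is cut out by $de+1$ equations, all its components have this dimension. Thus the codimensions in our theorems are measured from the expected dimension.

\subsection{Contact with a moving hyperplane}

For an effective divisor $E=\sum k_i[t_i]$ on $\PP^1$, with distinct points $t_i$, put $j(E)=\sum\lceil k_i/\delta\rceil$. We have $\delta j(E)\geq\deg E$, and the divisors with $j(E)=j$ form a family of dimension at most $j$.

\begin{lemma}\label{lem:contact}
Let $u\in V_a^\vee$ be primitive and let $\tau\in\PP^1$. Let $T_e(E)$ be the closed cone of those $g\in M_e(\cY)$ for which $\Phi(g)\wedge u$ vanishes on $E$.
\begin{enumerate}
\item If $j(E)=j\leq e$, then $\dim T_e(E)\leq j+\dim\Ch_{e-j}(Y_\tau)$.
\item The union of the sets $T_e(E)$ with $\deg E=k+a$ has dimension at most $2j+\dim\Ch_{e-j}(Y_\tau)$, for some $j\leq e$ such that $j=e$ or $\delta j\geq k+a$.
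\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in T_e(E)$ the vector $g(t_1)$ lies in the one-dimensional cone $\Phi^{-1}(Ku(t_1))$. Imposing $g(t_1)=0$ therefore lowers the dimension by at most $1$. Division by a linear form vanishing at $t_1$ maps the resulting cone injectively into $T_{e-1}(E')$, where $E'=E-\min(\delta,k_1)[t_1]$ and $j(E')=j-1$. After $j$ such steps we arrive in $M_{e-j}(\cY)$, and (1) follows from Lemma \ref{lem:degen}. For (2) we replace any $E$ with $j(E)>e$ by a smaller divisor with $j(E)=e$, and then let $E$ vary in (1).
\end{proof}

When $n\geq 2d+3$ we put
\[
\lambda=\frac{n}{n-2d-2}.
\]

\begin{prop}\label{p:small}
Assume that $n\geq 2d+3$ and $2\lambda(a+1)\leq e-m-\rho^+$. Then $\dim Z(a)\leq\Delta$, and equality is only possible if $X$ has an Eckardt point.
\end{prop}

\begin{proof}
Consider the variety of triples $(g,u,E)$ in which $g\in M_e(X)$ and $u\in V_a^\vee$ are primitive, $u\cdot g=0$, and $E$ is a divisor of degree $k+a$ on which $\Phi(g)\wedge u$ vanishes. Let $W$ be an irreducible component. It is stable under $\GL_2$ and under scaling $g$ and $u$. We must bound the dimension of its image $G\subset V_e$. Let $\cU$ be the closure of its image in $V^\vee_a$, and let $\nu\leq n$ be the rank over $K(t)$ of the tangent space to $\cU$ at a general point $u$. Then $\dim\cU\leq\nu(a+1)$.

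\smallskip
\emph{The case $\nu\geq2$.} At a general point of $W$, any tangent vector $\dot u$ to $\cU$ lifts to a tangent vector to $W$, with first component $\dot g$, say. We have $\Phi(g)\cdot\dot g=0$. Contracting $\Phi(g)\wedge u$ with $\dot g$, and recalling that $\Phi(g)$ is primitive, we see that $u\cdot\dot g$ vanishes on $E$. Hence so does $\dot u\cdot g=-u\cdot\dot g$.

Put $c=\min(\nu,\lceil n/2\rceil-d)$, so that $c\geq 2$ and $\nu\leq2\lambda(c-1)$. Fix a general pair $(u,E)$ arising from $W$, and choose tangent vectors $u_1=u,u_2,\dots,u_c$ to $\cU$ at $u$ that are independent over $K(t)$. Let $\cY\subset X\times\PP^1$ be cut out by $u_1,\dots,u_c$. For general $\tau$ the fibre $Y_\tau$ has codimension $c$ in $X$, since $n-c>n/2$. Moreover $n-d-c\geq\lfloor n/2\rfloor$.

On the closure of the fibre of $W$ over $(u,E)$, each of $u_2\cdot g,\dots,u_c\cdot g$ lies in the space of elements of $P_{e+a}$ that vanish on $E$. This space has dimension $\rho^+$. Imposing at most $(c-1)\rho^+$ linear conditions therefore takes us into $M_e(\cY)$. Suppose that $j=j(E)\leq e$. Applying Lemma \ref{lem:contact}(1) and Proposition \ref{p:chains}, and letting $E$ vary, we find that the curves $g$ attached to a general $u$ form a family of dimension at most
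\[
(c-1)\rho^++2j+(n-d-c)(e-j)+n-2.
\]
If $j(E)>e$ the same bound holds with $j=e$, as we see by shrinking $E$ and using only the equation $u\cdot g=0$. The bound decreases with $j$, and $j\geq m$. Hence
\[
\dim G\leq\nu(a+1)-1+\Delta-(c-1)(e-m-\rho^+)\leq\Delta-1.
\]

\emph{The case $\nu=1$.} Since $u$ is primitive, every tangent vector to $\cU$ at $u$ is a constant multiple of $u$. Thus $\cU=Ku$. This line is stable under $\GL_2$, which forces $a=0$. Let $Y$ be the section of $X$ by the hyperplane $u$. By Proposition \ref{p:chains}, the bound in Lemma \ref{lem:contact}(2) is at most $2j+(n-d-1)(e-j)+n-2$, with $j\geq m$. This is strictly decreasing in $j$, and so $\dim G\leq\Delta$.

If equality holds, there is a divisor $E$ with $j(E)=m$ and $\dim T_e(E)\geq\Delta-m$. Stop the proof of Lemma \ref{lem:contact}(1) after $m-1$ steps, and apply Lemma \ref{lem:degen} at the one remaining point of the divisor. We deduce that the set of chains in $\Ch_{e-m+1}(Y)$ with $x_0\in\Phi^{-1}(Ku)$ has a component $C$ with
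\[
\dim C\geq\Delta-2m+1=(n-d-1)(e-m)+n-1.
\]
On $C$ the vector $x_0$ lies in a fixed line $Kp$. Now apply Proposition \ref{p:chains} to the closure of the image of $C$ under $(x_1,\dots,x_{e-m+1})$. It shows that this image has dimension exactly $\dim C-1$, so that $x_0$ is not identically zero, and that $x_1$ ranges over a dense subset of $\hat Y$. Hence $Y$ is a cone with vertex $p$.
\end{proof}

\section{Degeneration: the loci $\cS_\alpha$}\label{s:loci}

It remains to exploit \eqref{eq:fibre}. We shall use the following consequence of the non-vanishing of the Wronskian in characteristic zero.

\begin{lemma}\label{lem:wronski}
Let $U\subset K[t]$ be a finite-dimensional subspace, let $b_1,\dots,b_l\geq 0$ and let $\tau_1,\dots,\tau_l\in K$ be general. Then the elements of $U$ divisible by $\prod(t-\tau_i)^{b_i}$ form a space of dimension $\max(0,\dim U-\sum b_i)$.
\end{lemma}

\begin{proof}
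Where the Wronskian of $U$ is non-zero, the orders of vanishing of the non-zero elements of $U$ are $0,1,\dots,\dim U-1$. This is the case $l=1$, and the rest follows by induction.
\end{proof}

\subsection{Vanishing at a general point}

\begin{prop}\label{p:order}
Let $Z'\subset\hat Z_\rho\cap M_e(\cY)$ be irreducible, locally closed and stable under scaling, with invariants $\mu_1,r,\cA,s$. For general $(\alpha,\tau)\in\cA\times K$, let $e-j$ be the largest order of vanishing at $\tau$ of a non-zero element of $\cS_\alpha$.
\begin{enumerate}
\item We have $m\leq j\leq e$ and $\dim Z'\leq s-1+\dim\Ch_{e-j}(Y_\tau)$.
\item If $j\leq k-2$, then $s\leq dj$. In all cases $s\leq dj+\delta\rho^+$.
\item If $j\leq k-2$, then either $\mu_1\leq\delta j-k$ or $s\leq 2j+(n+1)(\delta j-k+2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $b=e-j$. The bound for $\dim Z'$ follows from \eqref{eq:fibre} and Lemma \ref{lem:degen}. If $j\geq k-1=e-\rho$, then $j\geq m$ and $s\leq N+1=de-\rho\leq dj+\delta\rho$, and there is nothing more to prove. We assume from now on that $j\leq k-2$.

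\smallskip
(1) Fix a general $\alpha\in\cA$, with associated forms $A,B$. Regarding $\tau$ as an indeterminate, we can find a non-zero point $g$ of $\cS_\alpha$ over $\overline{K(\tau)}$ that is divisible by $(t-\tau)^b$. Write $\Phi(g)=Au+Bv$. Since
\[
\Phi(g)\wedge v=A\,u\wedge v,\qquad u\wedge\Phi(g)=B\,u\wedge v,
\]
every zero of $\Phi(g)$ is a zero of $u\wedge v$, of at least the same multiplicity. If $u\wedge v\neq0$, it follows that $\delta b\leq\delta e-k$, and so $j\geq m$.

We claim that
\begin{equation}\label{eq:claim}
u\wedge v=0\quad\Longrightarrow\quad r\leq\delta j.
\end{equation}
As $r\geq k$, this will complete the proof of (1). Let $x$ be the greatest common divisor of the coordinates of $g$. If $u\wedge v=0$, then $u$ and $v$ are polynomial multiples of $\Phi(g/x)$. Hence
\[
x^\delta=Au_0+Bv_0,
\]
for polynomials $u_0,v_0$ of degrees at most $\mu_1,\mu_2$. Let $\partial=\partial/\partial\tau$. We can write $x=(t-\tau)^{b-1}x_1$ and $\partial x=(t-\tau)^{b-1}x_2$, for polynomials $x_1,x_2$ in $t$ of degree at most $j+1$. The operator $D=x_1\partial-\delta x_2$ kills $x^\delta$ and commutes with multiplication by $A$ and $B$. Thus $A\,Du_0+B\,Dv_0=0$. But $Du_0$ has degree at most $\mu_1+j+1<r$, and $A,B$ are coprime as binary forms, so that $Du_0=Dv_0=0$. This means that $u_0/x^\delta$ and $v_0/x^\delta$ are killed by $\partial$, and therefore lie in $K(t)$. A non-zero element of $K(t)$ has no pole at $t=\tau$. Hence $(t-\tau)^{\delta b}$ divides both $u_0$ and $v_0$. They are not both zero, and so $\delta b\leq\mu_2=\delta e-r$. This proves \eqref{eq:claim}.

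\smallskip
(2) Now fix a general $\tau\in K$. For $0\leq i\leq N$, let $\pi_i:P_N^*\to P_i^*$ be dual to multiplication by $(t-\tau)^{N-i}$. Apply Lemma \ref{lem:wronski} to the annihilator in $P_N$ of a general tangent space to $\cA$, which has dimension $N+1-s$. We find that $\pi_i$ has rank $\min(s,i+1)$ on this tangent space, whence
\begin{equation}\label{eq:proj}
\dim\pi_i(\cA)=\min(s,i+1).
\end{equation}
For general $\alpha\in\cA$ there is a non-zero $g'\in V_j$ with $(t-\tau)^bg'\in\cS_\alpha$. Since $N-dj=\delta b+(k-2-j)$, the functional $\pi_{dj}(\alpha)$ vanishes on $\Phi(g')\cdot V_j$. The elements of $P_{dj}^*$ that vanish on $\Phi(g')\cdot V_j$ for some non-zero $g'\in V_j$ form a closed set. This set does not contain the sum of the evaluations at $j+1$ distinct points, because $\Phi^{-1}(0)=\{0\}$. Hence $\dim\pi_{dj}(\cA)\leq dj$, and \eqref{eq:proj} gives $s\leq dj$.

\smallskip
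(3) Put $\mu=\delta j-k$ and suppose that $\mu_1>\mu$, so that $r>\delta j$. By \eqref{eq:claim}, for general $\alpha$ we can choose $g=(t-\tau)^bg'\in\cS_\alpha$ with $u\wedge v\neq 0$. The functional $\alpha'=\pi_{\delta j+k-2}(\alpha)$ vanishes on $\Phi(g')\cdot V_{k-2}$. By (2) and \eqref{eq:proj}, these functionals $\alpha'$ form a family of dimension $s$. We shall count them in a different way.

Let $S\subset V^\vee\otimes\OO$ be the rank $2$ subbundle generically spanned by $u$ and $v$. Let $-\mu'$ be its degree, and let $\beta$ be the number of zeros of $\Phi(g')\in V^\vee_{\delta j}$. The remark on the zeros of $u\wedge v$ shows that $\mu'+\beta\leq\mu$. Thus $S$, which is a map of degree $\mu'$ from $\PP^1$ to a Grassmannian, depends on at most $n\mu+2n-4$ parameters. Given $S$, each value $g'(t)$ lies in the two-dimensional cone $\Phi^{-1}(S_t)$. Hence $g'$ depends on at most $2(j+1)$ parameters.

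Given $g'$, let $\mathcal K$ be the kernel of $\Phi(g'):V\otimes\OO\to\OO(\delta j)$. There is an exact sequence
\[
0\to S^\perp\to\mathcal K\to\OO(\mu'+\beta-\delta j)\to0,
\]
in which $S^\perp$ has degree $-\mu'$ and no positive summand. Therefore the codimension of $\Phi(g')\cdot V_{k-2}$ in $P_{\delta j+k-2}$ is at most
\[
\beta+h^1(\mathcal K(k-2))\leq\beta+\mu'+(\mu-\mu'-\beta+1)=\mu+1.
\]
Altogether $s\leq(n\mu+2n-4)+2(j+1)+\mu+1\leq2j+(n+1)(\mu+2)$.
\end{proof}

\subsection{The symmetry of the Hessian}

The next estimate ignores the equation $f(g)=0$, and so it is only useful when $n$ is large. Its advantage is that it improves with $r$.

\begin{lemma}\label{lem:hessian}
Let $\alpha$ be the functional attached to forms $A,B$ as in Lemma \ref{lem:AB}. Then $\dim\cS_\alpha\leq n(e+1-j_0)$, where
\[
j_0=\min\left(\left\lceil\frac{2k-3}{d}\right\rceil,\left\lceil\frac r\delta\right\rceil\right).
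\]
\end{lemma}

\begin{proof}
Put $b=e+1-\rho^+-j_0$, which is non-negative since $e-\rho^+\geq k-2$. Let $c_0$ and $c$ be general polynomials of degrees $\rho^+$ and $b$. Requiring $g$ to be divisible by $c_0$ lowers the dimension of $\cS_\alpha$ by at most $n\rho^+$.

Let $T\subset\cS_\alpha$ be any irreducible closed cone whose elements are divisible by $c_0$. Let $h_1,h_2$ be tangent vectors at a smooth point $g\in T$, and let $u_i,v_i$ be the corresponding derivatives of $u,v$. Then $\nabla^2f(g)h_i=Au_i+Bv_i$. The Hessian is symmetric, and so
\[
A(u_1\cdot h_2-u_2\cdot h_1)=-B(v_1\cdot h_2-v_2\cdot h_1).
\]
Thus $u_1\cdot h_2-u_2\cdot h_1\in P_{e+\mu_1}$ vanishes at the zeros of $Bc_0$. There are $r+\rho^+>e+\mu_1$ of these, so that it vanishes identically. It follows that for any $\tau$ the map $g\mapsto(g(\tau),u(\tau))$ sends $T$ into an isotropic subvariety of the symplectic space $V\oplus V^\vee$, which has dimension at most $n$. The fibre over the origin contains $g=0$. Imposing $g(\tau)=u(\tau)=0$ therefore lowers the dimension by at most $n$.

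Do this at each root of $c$ in turn. It suffices to prove that only $g=0$ survives. For a surviving $g$, the vectors $u$ and $v$ are both divisible by $c$. Hence the coordinates of $\Phi(g)/c$ are multiples of $c_0^\delta c^{\delta-1}$ in the space $U=AP_{\mu_1-b}+BP_{\mu_2-b}$. We have
\[
\dim U\leq\max(0,\ \delta e-r+1-b,\ \delta e-k+2-2b)\leq\delta\rho^++(\delta-1)b,
\]
because $\delta(j_0-1)\leq r-1$ and $d(j_0-1)\leq2k-4\leq e-\rho^++k-2$. Lemma \ref{lem:wronski} now gives $\Phi(g)=0$, whence $g=0$.
\end{proof}

\subsection{Deduction of Theorem \ref{t:allrho}}

Apply Proposition \ref{p:order} to a component $Z$ of $\hat Z_\rho$, with $\cY=X\times\PP^1$. By Proposition \ref{p:chains},
\[
\dim Z\leq s-1+(n-d)(e-j)+n-1,
\]
so that the codimension of $Z$ is greater than $(n-d)j-s$. If $j\leq k-2$, this is at least $(n-2d)j\geq(n-2d)m$. Otherwise $e\geq j\geq e-\rho$, and it is at least $(n-2d)(e-\rho)-\delta\rho$. \qed

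\subsection{Deduction of Theorem \ref{t:alle}}\label{s:alle}

Assume that $n\geq 2d+3$. For later use we begin with an arbitrary $\rho$. Let $Z'$ be a slice of a component of $\hat Z_\rho$. In case (1) of Lemma \ref{lem:slice}, Propositions \ref{p:chains} and \ref{p:order}(1) give $\dim Z'\leq s-1+(n-d-2)(e-j)+n-2$, with $j\geq m$. By \eqref{eq:Delta} this can be written
\begin{equation}\label{eq:case1}
\dim Z'\leq\Delta+s-(e+m+1)-(n-d-2)(j-m).
\end{equation}
Inserting Proposition \ref{p:order}(2), we get
\begin{equation}\label{eq:case1'}
\dim Z'\leq\Delta+(\delta m-e-1)+\delta\rho^+-(n-2d-2)(j-m).
\end{equation}
In case (2), Lemma \ref{lem:contact}(2) and Proposition \ref{p:chains} give
\begin{equation}\label{eq:case2}
\dim Z'\leq\Delta-(n-d-3)(j-m),
\end{equation}
for some $j\geq m$ such that $j=e$ or $\delta j\geq k+a$.

If $\rho\leq0$, then every component is its own slice and $\delta m\geq k\geq e+1$. Hence $\dim\hat Z_\rho\leq\Delta+\delta m-e-1$, which is the first assertion of the theorem. The second follows since $m\geq(e+1)/\delta$. When $\rho=0$ and $\delta\mid e+1$ our bound is $\Delta$, and it is attained by Lemma \ref{lem:ex1}. \qed

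\subsection{Deduction of Theorem \ref{t:main}}

In view of Lemma \ref{lem:ex1}, it suffices to take a component $Z$ of $\hat Z_\rho$ with $\dim Z\geq\Delta$, and to prove that $\dim Z=\Delta$ and that $X$ has an Eckardt point. By Proposition \ref{p:small}, this will follow if a dense subset of $Z$ is covered by the sets $Z(a)$ with
\begin{equation}\label{eq:goal}
2\lambda(a+1)\leq e-m-\rho^+.
\end{equation}

Suppose first that the second condition in \eqref{eq:range} holds. With $\theta=2de/n$ it reads $k-1\geq5d(1+\theta)$. Since $k\leq e+2$, it implies that $n>10d^2$, whence $\lambda<1.1$. Let $\mu_1,r,\cA,s$ be the invariants of $Z$. By \eqref{eq:fibre} and Lemma \ref{lem:hessian} we have $\Delta\leq N+n(e+1-j_0)$, which rearranges to
\[
n(j_0-m)\leq 2de+k-(d+3)m\leq 2de.
\]
Thus $j_0\leq m+\theta$. On the other hand, $m\leq 1+(k-1)/\delta$ and $\frac2d-\frac1\delta\geq\frac1{2d}$, so that
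\[
\frac{2k-3}d-m\geq\frac{k-1}{2d}-2>\theta.
\]
Hence $j_0=\lceil r/\delta\rceil$, and $\mu_1+1=r-k+1\leq\delta(1+\theta)$. Since $m\leq(k+1)/2$ and $e-\rho^+\geq k-2$, we conclude that
\[
2\lambda(\mu_1+1)\leq2.2\,\delta(1+\theta)\leq\frac{k-1}2-2\leq e-m-\rho^+.
\]
In view of \eqref{eq:inZa}, this gives \eqref{eq:goal}.

Now put $R=\rho+2\geq\rho^++1$ and suppose that $e\geq80d^3R$. If $n\geq11d^2$, then the second condition in \eqref{eq:range} holds as well. We may therefore assume that $2d+3\leq n\leq 11d^2$. In this range $\lambda\leq3d$, and also $n\lambda\leq12d^2$, since $n\lambda$ is a convex function of $n$ and the inequality holds at both endpoints. Furthermore, $m\leq (e+3)/2$ gives
\begin{equation}\label{eq:room}
e-m-\rho^+\geq e/2-2R>36d^3R.
\end{equation}

Let $Z'$ be a slice of $Z$. By \eqref{eq:slice} we have $\dim Z'\geq\Delta-n\rho^+$. Note that $\delta m-e-1\leq\delta<n/2$. Hence each of \eqref{eq:case1'} and \eqref{eq:case2} implies that $(n-2d-2)(j-m)\leq\frac12n(1+3\rho^+)$, and so $j-m+1\leq\frac32\lambda R$. It follows from this and \eqref{eq:room} that $j<e$ and $j\leq k-2$, and that
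\begin{equation}\label{eq:mu}
\delta j-k+2\leq\delta(j-m+1)+1\leq2d\lambda R.
\end{equation}

We claim that a general element of $Z'$ lies in $Z(a)$, for some $a\leq\delta j-k$. In case (2) of Lemma \ref{lem:slice} this holds because $j\neq e$. In case (1) it follows from \eqref{eq:inZa} and Proposition \ref{p:order}(3), unless $s\leq2j+(n+1)(\delta j-k+2)$. But then \eqref{eq:case1} and \eqref{eq:mu} would give
\[
e-m\leq n\rho^++2(n+1)d\lambda R\leq3nd\lambda R\leq36d^3R,
\]
contrary to \eqref{eq:room}. This proves the claim. Finally, \eqref{eq:mu} yields $2\lambda(a+1)\leq4d\lambda^2R\leq36d^3R$, so that \eqref{eq:goal} follows from \eqref{eq:room}. The union of the slices is dense in $Z$, and the proof is complete. \qed

\subsection{Deduction of Theorem \ref{t:sing}}

We saw after Proposition \ref{p:chains} that $\mathcal M_{0,0}(X,e)$ has the expected dimension. Its tangent space at $g$ exceeds this dimension by $h^1(g^*\cT_X)$, and so its singular locus is exactly $Z_{-1}$ (see \cite[Lemma 3.1]{BS}). The result is therefore the case $\rho=-1$ of Theorem \ref{t:main}. \qed

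\end{document}
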